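\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oa}{\mathcal O_A}
\newcommand{\Ob}{\mathcal O_B}
\newcommand{\R}{\mathcal R}
\newcommand{\Mat}{\mathrm{Mat}_{3\times3}(\mathbf R)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title[Modular equivariance of elliptic DAHA at $K=2$]{A Short Proof of Modular Equivariance for the Elliptic $A_1$ Spherical DAHA at $K=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Arthamonov and Shakirov that their elliptic generalization of $A_1$ spherical DAHA at $K=2$ carries an action of $PSL(2,\mathbb Z)$ and has an equivariant representation by $3\times3$ matrices. We show that the Dehn twist is an inner automorphism composed with a relabelling of generators. In a suitable constant basis the braid relation for the elliptic operators reduces to one three-term identity of rational functions, and the recursively defined matrices of the representation are given by a closed formula.
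\end{abstract}
\maketitle

\section{Introduction}

Double Affine Hecke Algebras (DAHA) were introduced by Cherednik and are best known for their role in the theory of Macdonald polynomials \cite{Cherednik1995,Cherednik2005}. Much of their usefulness comes from modular symmetry. In type $A_1$ the group $PSL(2,\mathbb Z)$ acts on the spherical subalgebra, and on suitable finite-dimensional modules this action is realized by conjugation. In particular, a Dehn twist is realized by the Gaussian \cite{CherednikOstrik}. Modular matrices of this kind underlie refined Chern-Simons theory \cite{AganagicShakirov}.

Arthamonov and Shakirov \cite{AS} deformed this picture by two elliptic parameters $p,s$ in the case of the three-dimensional module at level $K=2$. They defined an algebra $\mathcal A$ with generators $\Oa^{(g)},\Ob^{(g)}$ indexed by a free group, an action of $PSL(2,\mathbb Z)$ on $\mathcal A$, and two matrix difference operators $\widehat D_A,\widehat D_B$. Their main theorem says that certain recursively defined matrices form a representation of $\mathcal A$ in which the modular group acts through conjugation by $\widehat D_A$ and $\widehat D_B$. The proof in \cite{AS} computes the image of each type of relator under the Dehn twist, uses a series of inductions on words, and rests on direct multiplication of matrices of infinite products. Subsequent papers \cite{MMS,Shakirov} look for analogues beyond $K=2$. We know of no other proof of the theorem itself.

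In this paper we prove the same theorem, together with the two modular actions that enter its statement, by three observations.
\begin{enumerate}
\item In a constant basis $\widehat D_A$ and $\widehat D_B$ have monomial matrices, whose rows correspond to the three nontrivial classes of monomials in $p,s$ modulo squares. The braid relation then follows from the scalar identity \eqref{eq:three}.
\item The Dehn twist of $\mathcal A$ is a right translation of the labels followed by conjugation with an explicit element $T$. So no relator has to be expanded to see that it is an automorphism.
\item The matrices of the representation are conjugates of two fixed matrices by diagonal difference operators. Most relations can then be read off from the positions of their nonzero entries.
\end{enumerate}

The algebra, the operators and the statements of Theorems \ref{th:SL2}, \ref{th:PSL2} and \ref{th:main} are due to \cite{AS}, but no result of that paper is used. We do keep one idea of its proof: the last four families of relators measure the failure of a modular relation, so equivariance forces them to vanish. Lemma \ref{lem:defect} is a shorter form of the corresponding calculation there. The element $T$ is a version of Cherednik's Gaussian. Identity \eqref{eq:three} is classical. It expresses the subdivision of a plane cone, as in the Shintani cocycle of Solomon \cite{Solomon}, and it is the additive form of the product identity behind a three-term relation for the elliptic gamma function \cite[Section 4]{FelderVarchenko}.

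The text is organized as follows. Section \ref{sec:prelim} sets up the coefficients. Section \ref{sec:SL2} treats the difference operators and Section \ref{sec:algebra} the algebra; these two sections are independent of each other. Section \ref{sec:rep} solves the recursion and ends with the main result, Theorem \ref{th:main}. Section \ref{sec:conclusion} comments on the scope of the argument.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Coefficients and shifts}

Throughout the text
\[
\mathbf k=\mathbb C(Q),\qquad \kappa=Q^2-Q^{-2},\qquad \omega=-\mathrm iQ .
\]
Let $\mathbf R\supset\mathbf k$ be the ring of holomorphic functions of $(Q,p,s)$ defined on open dense subsets of $(\mathbb C^\times)^3$, where two functions are identified if they agree on an open dense set. The shifts
\[
\delta_Af=f(ps,s),\qquad \delta_Bf=f(p,s/p)
\]
are $\mathbf k$-linear automorphisms of $\mathbf R$. They satisfy
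\[
\delta_S:=\delta_A\delta_B\delta_A=\delta_B\delta_A\delta_B,\qquad
\delta_Sf=f(s,1/p),\qquad \delta_S^2f=f(1/p,1/s).
\]
In particular, $\delta_S\delta_A=\delta_B\delta_S$ and $\delta_S^2$ commutes with both shifts. We regard shifts and matrices as operators on $\mathbf R^3$, so that conjugation by a shift applies it to the entries of a matrix. Matrices over $\mathbf k$ are called \emph{constant}; they commute with shifts. Matrix units are denoted by $E_{jk}$.

\subsection{Plethystic exponent}

Let $\mathbf L\subset\mathbb Q(p,s)$ be the ring of fractions $f=\mu/\prod_j(1-x_j)$, where $\mu\in\mathbb Z[p^{\pm1},s^{\pm1}]$ and the $x_j\ne1$ are Laurent monomials in $p,s$. The walls $|x_j|=1$ cut $(\mathbb C^\times)^2$ into finitely many chambers. In each chamber, geometric series give a Laurent expansion $f=\sum_xm_x\,x$ over monomials $x$, with $m_x\in\mathbb Z$. In that chamber we put
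\begin{equation}
\ex f:=\prod_x\left(\frac{1-Q^8x}{1-Q^{-8}x}\right)^{m_x}.
\label{eq:pexp}
\end{equation}
For example, $\ex1=-Q^8$.

\begin{lemma}\label{lem:pexp}
Formula \eqref{eq:pexp} defines a map $\mathbf L\to\mathbf R^\times$ which commutes with shifts and satisfies $\ex{f+f'}=\ex f\ex{f'}$.
\end{lemma}
\begin{proof}
The series $\sum|m_x||x|$ converges locally uniformly in the chamber. Hence the product is holomorphic and nonzero away from the locally finite family of hypersurfaces $Q^{\pm8}x=1$ with $m_x\neq0$, and so it is a unit of $\mathbf R$. Laurent coefficients are unique. Therefore they do not change when additional walls subdivide a chamber, they are additive in $f$, and a shift carries the expansion of $f$ to the expansion of the shifted function in the corresponding chamber.
\end{proof}

\begin{remark}
In the notation of \cite{AS}, $\ex f=\mathrm{pexp}\big((Q^8-Q^{-8})f\big)$. Indeed, $\mathrm{pexp}$ is defined there by sending sums to products and $z/\prod_j(1-x_j)$ to the Pochhammer symbol $(z;x_1,\dots,x_n)$. The symbol is extended to $|x_j|>1$ by the rule $(z;x^{-1},\dots)=(xz;x,\dots)^{-1}$, as in \cite{FelderVarchenko}, and this rule is the expansion $1/(1-x^{-1})=-x/(1-x)$. For $n=0$ we use the value $1-z$, which is forced by $(z;x)=(1-z)(xz;x)$; the reciprocal is printed in \cite{AS}.
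\end{remark}

\section{Action of $SL(2,\mathbb Z)$}
\label{sec:SL2}

\subsection{The operators and their monomial form}

We recall the four basic matrices of \cite{AS}, written with the help of $1-Q^4=-Q^2\kappa$.

\begin{definition}\label{def:matrices}
Put $N=(1-s^2)(1-p^2/s^2)$ and
\begin{align*}
\alpha&=\ex{-\frac{2p^2+ps+p^2/s}N},&
\beta&=\ex{-\frac{2p^2+p+p^2/s}N},\\
\gamma&=\ex{-\frac{2p^2+p+ps}N},&
u&=\ex{\frac{ps(1-p)}{(1-p^2)(1-s^2)}}.
\end{align*}
Let $D_A=\diag(1,\omega,-1)$, $O_A^{(1)}=\diag(-\mathrm i\kappa,0,\mathrm i\kappa)$ and
\[
D_B=\begin{pmatrix}
\alpha&-\frac{2\beta}{Q\kappa}&\frac{2\alpha}{\kappa^2}\\[3pt]
\frac{\kappa\gamma}Q&0&-\frac{2\gamma}{Q\kappa}\\[3pt]
\frac{\kappa^2\alpha}2&\frac{\kappa\beta}Q&\alpha
\end{pmatrix},\qquad
O_B^{(1)}=\begin{pmatrix}
0&u&0\\[3pt]
-\frac{\kappa^2}{2u}&0&\frac1u\\[3pt]
0&-\frac{\kappa^2u}2&0
\end{pmatrix}.
\]
Finally, let $\widehat D_A=D_A\delta_A$, $\widehat D_B=D_B\delta_B$ and $\widehat S=\widehat D_A\widehat D_B\widehat D_A$.
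\end{definition}

From now on all matrices are written in the basis
\[
v_1=(1,0,\kappa^2/2)^{t},\qquad v_2=(1,0,-\kappa^2/2)^{t},\qquad v_3=(0,-\mathrm i\kappa,0)^{t}.
\]
This basis is constant, so the shifts are unaffected. Applying the four matrices to $v_1,v_2,v_3$ we find
\begin{equation}
D_A=P_A,\quad D_B=2\diag(\alpha,\beta,\gamma)P_B,\quad
O_A^{(1)}=-\mathrm i\kappa X,\quad O_B^{(1)}=-\mathrm i\kappa Y,
\label{eq:monomial}
\end{equation}
where
\begin{align*}
P_A&=E_{12}+E_{21}+\omega E_{33},& X&=E_{12}+E_{21},\\
P_B&=E_{11}+\omega^{-1}(E_{23}+E_{32}),& Y&=uE_{23}+u^{-1}E_{32}.
\end{align*}

Every $f\in\mathbf L$ splits uniquely as $f=f_0+f_1+f_2+f_3$, where
\[
f_0,\quad f_1/p,\quad f_2/(ps),\quad f_3/s\quad\in\quad\mathbb Q(p^2,s^2).
\]
The four components lie in $\mathbf L$, because $1/(1-x)=(1+x)/(1-x^2)$. Define
\[
G(f):=\ex{-f-f_0}\,\diag\big(\ex{f_1},\ex{f_2},\ex{f_3}\big),\qquad \nu(x):=\frac x{1-x}.
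\]
By Lemma \ref{lem:pexp} we have $G(f+f')=G(f)G(f')$.

\begin{lemma}\label{lem:G}
The operators $U_A=P_A\delta_A$ and $U_B=P_B\delta_B$ satisfy
\[
U_AG(f)=G(\delta_Af)U_A,\qquad U_BG(f)=G(\delta_Bf)U_B.
\]
Moreover, $\widehat D_A=U_A$ and $\widehat D_B=2\,G\big(\nu(p/s)\nu(s)\big)U_B$.
\end{lemma}
\begin{proof}
Both shifts preserve $\mathbb Q(p^2,s^2)$. The shift $\delta_A$ sends $(p,ps,s)$ to $(ps,ps^2,s)$, so it exchanges the components with labels $1$ and $2$. The shift $\delta_B$ sends $(p,ps,s)$ to $(p,s,s/p)$, so it exchanges the components with labels $2$ and $3$. Conjugation by $P_A$, respectively $P_B$, exchanges the diagonal entries with the same labels. This proves the first claim. Next,
\[
\nu(p/s)\nu(s)=\frac{p^2}N+\frac pN+\frac{ps}N+\frac{p^2/s}N
\]
is the splitting into components $0,1,2,3$. Thus $G\big(\nu(p/s)\nu(s)\big)=\diag(\alpha,\beta,\gamma)$, and the second claim is \eqref{eq:monomial}.
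\end{proof}

\subsection{Modular relations}

\begin{theorem}\label{th:SL2}
We have
\[
\widehat D_B\widehat D_A\widehat D_B=2\omega^{-1}\,\widehat D_A\widehat D_B\widehat D_A,\qquad \widehat S^4=16\,Q^{-16}.
\]
Thus $\widehat D_A,\widehat D_B$ satisfy the defining relations of $SL(2,\mathbb Z)$ up to factors in $\mathbf k^\times$.
\end{theorem}
\begin{proof}
Let $J=E_{13}+E_{22}+E_{31}$ and $Z=\nu(p)\nu(s)$. We have $P_AP_BP_A=J$ and $P_BP_AP_B=\omega^{-1}J$. Moving the factors $G$ to the left by Lemma \ref{lem:G} gives
\begin{align}
\widehat S&=2\,G(Z)\,J\delta_S,\label{eq:S}\\
\widehat D_B\widehat D_A\widehat D_B&=4\omega^{-1}G\big(\nu(p/s)\nu(s)+\nu(p)\nu(s/p)\big)\,J\delta_S.\notag
\end{align}
The braid relation now follows from
\begin{equation}
\nu(p/s)\nu(s)+\nu(p)\nu(s/p)=\frac{ps}{s-p}\left(\frac1{1-s}-\frac1{1-p}\right)=\nu(p)\nu(s).
\label{eq:three}
\end{equation}
Since $\nu(x)+\nu(1/x)=-1$, we have $Z+\delta_SZ=-\nu(s)$. Applying Lemma \ref{lem:G} to $J\delta_S=U_AU_BU_A$, whose square is $\delta_S^2$, we obtain
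\begin{equation}
\widehat S^2=4\,G(-\nu(s))\,\delta_S^2,\qquad
\widehat S^4=16\,G(-\nu(s)-\nu(1/s))=16\,G(1).
\label{eq:S2}
\end{equation}
Finally, $G(1)=\ex{-2}=Q^{-16}$.
\end{proof}

For later use we record three components of $Z$:
\begin{equation}
(Z_1,Z_2,Z_3)=\frac{(ps^2,\ ps,\ p^2s)}{(1-p^2)(1-s^2)}.
\label{eq:Z}
\end{equation}

\begin{lemma}\label{lem:swap}
Conjugation by $\widehat S$ exchanges $X$ with $Y$, and exchanges $\delta_A$ with $G(Z)\delta_BG(Z)^{-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Z} we have $\ex{Z_2-Z_3}=u$. Hence \eqref{eq:S} gives
\[
\widehat SX\widehat S^{-1}=G(Z)(E_{23}+E_{32})G(Z)^{-1}=Y,\qquad
\widehat S\delta_A\widehat S^{-1}=G(Z)\delta_BG(Z)^{-1}.
\]
The diagonal matrix $G(-\nu(s))$ does not depend on $p$, and its first two entries coincide because $\nu(s)_1=\nu(s)_2=0$. So by \eqref{eq:S2} the operator $\widehat S^2$ commutes with $\delta_A$ and with $X$.
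\end{proof}

\section{The Algebra}
\label{sec:algebra}

\subsection{Generators and relations}

Let $Free_2=\langle a,b\rangle$ be the free group, and let $\sigma$ be its automorphism exchanging $a$ and $b$. We rescale the generators of \cite{AS} by setting
\[
\Oa^{(g)}=-\mathrm i\kappa A_g,\qquad \Ob^{(g)}=-\mathrm i\kappa B_g,\qquad e_A=A_1^2,\qquad e_B=B_1^2,
\]
and impose the relations in two stages. Let $\mathcal A'$ be the unital $\mathbf k$-algebra with generators $A_g,B_g$, $g\in Free_2$, and relations
\begin{subequations}\label{eq:basic}
\begin{align}
A_{ag}&=A_g,& B_{bg}&=B_g,\label{eq:r0}\\
A_g^2&=e_A,& B_g^2&=e_B,\label{eq:r1}\\
A_{g_1}B_{g_2}A_{g_3}&=0,& B_{g_1}A_{g_2}B_{g_3}&=0,\label{eq:r2}\\
e_AA_g=A_ge_A&=A_g,& e_BB_g=B_ge_B&=B_g,\label{eq:r4}\\
e_AB_g+B_ge_A&=B_g,& e_BA_g+A_ge_B&=A_g\label{eq:r6}
\end{align}
\end{subequations}
for all values of the labels. These are the relations $\R_0,\dots,\R_7$ of \cite{AS}. They are symmetric in $A$ and $B$. They are also invariant under right translation of all labels, since by \eqref{eq:r1} the elements $e_A,e_B$ are the common squares of all $A_g$ and of all $B_g$. Hence $\mathcal A'$ has automorphisms
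\[
\mathbf s:\ A_g\leftrightarrow B_{\sigma(g)},\qquad
\rho_h:\ A_g\mapsto A_{gh},\ \ B_g\mapsto B_{gh}\qquad(h\in Free_2),
\]
with $\mathbf s^2=\mathrm{Id}$ and $\rho_h\mathbf s=\mathbf s\rho_{\sigma(h)}$. For $\eps=\pm1$ and $g\in Free_2$ put
\[
R_\eps^{(g)}:=A_1A_{g(aba)^\eps}B_{a^\eps}+B_{a^\eps}A_{g(aba)^\eps}A_1-B_1B_{\sigma(g)}B_1\ \in\ \mathcal A'.
\]

\begin{definition}\label{def:A}
Let $\mathcal J\subset\mathcal A'$ be the two-sided ideal generated by all $\rho_hR_\eps^{(g)}$ and $\mathbf s\rho_hR_\eps^{(g)}$, and let $\mathcal A:=\mathcal A'/\mathcal J$.
\end{definition}

This is the algebra of \cite{AS}. Up to the factor $(-\mathrm i\kappa)^3$, the relators $\R_8^{(g,h)}$ and $\R_{10}^{(g,h)}$ of that paper are $\rho_hR_{+1}^{(g)}$ and $\rho_hR_{-1}^{(g)}$, and the families $\R_9$ and $\R_{11}$ are their images under $\mathbf s$. By construction, $\mathcal J$ is stable under $\mathbf s$ and under all $\rho_h$.

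\subsection{Action of the automorphisms}

By \eqref{eq:r4}, $e_A$ is an idempotent and $T:=A_1+\omega(1-e_A)$ is invertible in $\mathcal A'$, with
\[
T^\eps=A_1+\omega^\eps(1-e_A),\qquad \eps=\pm1 .
\]
Define automorphisms of $\mathcal A'$ by
\begin{equation}
\mathbf a(w):=T^{-1}\rho_{a^{-1}}(w)\,T,\qquad \mathbf b:=\mathbf{sas},\qquad \mathbf t:=\mathbf{aba}.
\label{eq:a}
\end{equation}
An inner automorphism preserves every two-sided ideal, so all three descend to automorphisms of $\mathcal A$.

\begin{lemma}\label{lem:twist}
For $\eps=\pm1$ and $g\in Free_2$,
\[
\mathbf a^\eps(A_g)=A_1A_{ga^{-\eps}}A_1,\qquad
\mathbf a^\eps(B_g)=\omega^\eps A_1B_{ga^{-\eps}}+\omega^{-\eps}B_{ga^{-\eps}}A_1 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:r0} we have $\rho_a(T)=T$, so $\mathbf a^\eps(w)=T^{-\eps}\rho_{a^{-\eps}}(w)T^\eps$. The first formula follows from \eqref{eq:r4}. For the second, \eqref{eq:r6} gives $B_h(1-e_A)=e_AB_h$ and $(1-e_A)B_h=B_he_A$ for every $h$. Together with \eqref{eq:r2} this yields
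\[
T^{-\eps}B_hT^\eps=T^{-\eps}(B_hA_1+\omega^\eps e_AB_h)=\omega^{-\eps}B_hA_1+\omega^\eps A_1B_h.\qedhere
\]
\end{proof}

In the original generators, the case $\eps=1$ reads
\begin{align*}
\mathbf a\big(\Oa^{(g)}\big)&=-\kappa^{-2}\,\Oa^{(1)}\Oa^{(ga^{-1})}\Oa^{(1)},\\
\mathbf a\big(\Ob^{(g)}\big)&=\kappa^{-1}\big(Q\,\Oa^{(1)}\Ob^{(ga^{-1})}-Q^{-1}\Ob^{(ga^{-1})}\Oa^{(1)}\big),
\end{align*}
so $\mathbf a$ is exactly the Dehn twist of \cite{AS}.

\begin{lemma}\label{lem:defect}
In $\mathcal A'$ we have $R_\eps^{(g)}=(\mathbf t^{-\eps}-\mathbf s)(A_1A_gA_1)$.
\end{lemma}
\begin{proof}
Write $A'=A_{g(aba)^\eps}$ and $B'=B_{a^\eps}$. We apply the three factors of $\mathbf t^{-\eps}$ in turn, using Lemma \ref{lem:twist} and its image under $\mathbf s$:
\begin{align*}
A_1A_gA_1\ \overset{\mathbf a^{-\eps}}\longmapsto\ &A_{ga^\eps}\
\overset{\mathbf b^{-\eps}}\longmapsto\ \omega^{-\eps}B_1A_{ga^\eps b^\eps}+\omega^\eps A_{ga^\eps b^\eps}B_1\\
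\overset{\mathbf a^{-\eps}}\longmapsto\ &(\omega^{-2\eps}A_1B'+B'A_1)A_1A'A_1+A_1A'A_1(A_1B'+\omega^{2\eps}B'A_1).
\end{align*}
The first step is the identity $\mathbf a^\eps(A_{ga^\eps})=A_1A_gA_1$ read backwards. The two terms with $\omega^{\pm2\eps}$ contain $A_1B'A_1=0$, and by \eqref{eq:r4} the other two equal $B'A'A_1+A_1A'B'$. It remains to subtract $\mathbf s(A_1A_gA_1)=B_1B_{\sigma(g)}B_1$.
\end{proof}

\begin{theorem}\label{th:PSL2}
On $\mathcal A$ we have $\mathbf{aba}=\mathbf{bab}=\mathbf s$ and $(\mathbf{as})^3=\mathbf s^2=\mathrm{Id}$. Thus $PSL(2,\mathbb Z)$ acts on $\mathcal A$ by automorphisms.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:defect}, the automorphisms $\mathbf t$, $\mathbf t^{-1}$ and $\mathbf s$ of $\mathcal A$ agree on all elements $A_1A_gA_1$. In particular they agree on $A_1^3=A_1$, and hence on $A_g=A_1(A_1A_gA_1)A_1$. So $\mathbf t(A_g)=B_{\sigma(g)}=\mathbf t^{-1}(A_g)$, and the second equality means that $\mathbf t(B_{\sigma(g)})=A_g$. Therefore $\mathbf t=\mathbf s$. It follows that $\mathbf{bab}=\mathbf{sts}=\mathbf s$ and $(\mathbf{as})^3=\mathbf{ts}=\mathrm{Id}$.
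\end{proof}

\section{Matrix Representation of the algebra $\mathcal A$}
\label{sec:rep}

\subsection{A closed formula for the images of generators}

We first recall how the matrices are specified in \cite{AS}. Let $\varphi:Free_2\to SL(2,\mathbb Z)$ be the homomorphism with
$\varphi(a)=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and
$\varphi(b)=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Put
\begin{gather*}
p_g=p^{\varphi(g)_{11}}s^{-\varphi(g)_{12}},\qquad s_g=p^{-\varphi(g)_{21}}s^{\varphi(g)_{22}},\\
c_\pm^{(h,g)}=\ex{\frac{\pm1}{(1+s_g^{-1})(1+p_{hg}^{\pm1})(1+s_{hg})}}.
\end{gather*}
Call $g\in Free_2$ \emph{special} if its reduced word is empty or begins with $b^{\pm1}$. Starting from $O_A^{(1)}$, the matrices $O_A^{(g)}$ are required to satisfy
\begin{equation}
O_A^{(hg)}=c\,O_A^{(g)}+\frac{c-c^{-1}}{\kappa^2}\big(O_B^{(1)}\big)^2O_A^{(g)},
\qquad h=b^{\pm1}a^k,\quad c=c_\pm^{(h,g)},
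\label{eq:rec}
\end{equation}
for all $k\in\mathbb Z$ and all special $g$. The second family is $O_B^{(g)}:=\widehat S^{-1}O_A^{(\sigma(g))}\widehat S$.

The recursion has at most one solution. Indeed, it reaches every special element from $1$, and any other element is $a^kg=b^{-1}(ba^kg)$ with $g$ and $ba^kg$ special. To write the solution down, define operators $\delta_g$ and $L_g$ for $g\in Free_2$ by
\begin{align*}
\delta_a&=\delta_A,& \delta_b&=\delta_B,& \delta_{gh}&=\delta_h\delta_g,\\
L_a&=\delta_A,& L_b&=G(Z)\delta_BG(Z)^{-1},& L_{gh}&=L_hL_g,
\end{align*}
and set
\[
X_g:=L_gXL_g^{-1},\qquad Y_g:=L_gYL_g^{-1}.
\]
Each $L_g$ is an invertible diagonal matrix times $\delta_g$. Hence there are $\xi_g,\eta_g\in\mathbf R^\times$ such that
\begin{equation}
X_g=\xi_gE_{12}+\xi_g^{-1}E_{21},\qquad Y_g=\eta_gE_{23}+\eta_g^{-1}E_{32}.
\label{eq:shape}
\end{equation}
By Lemma \ref{lem:swap}, conjugation by $\widehat S$ exchanges $L_g$ with $L_{\sigma(g)}$, so that
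\begin{equation}
\widehat S^{\pm1}X_g\widehat S^{\mp1}=Y_{\sigma(g)},\qquad
\widehat S^{\pm1}Y_g\widehat S^{\mp1}=X_{\sigma(g)}.
\label{eq:swap}
\end{equation}
The matrix $X$ is constant and so commutes with $L_a$. This and \eqref{eq:swap} give
\begin{equation}
X_{ag}=X_g,\qquad Y_{bg}=Y_g.
\label{eq:left}
\end{equation}

\begin{proposition}\label{prop:closed}
The recursion \eqref{eq:rec} has a unique solution, and
\[
O_A^{(g)}=-\mathrm i\kappa X_g,\qquad O_B^{(g)}=-\mathrm i\kappa Y_g\qquad\text{for all }g\in Free_2 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:swap} it suffices to show that $-\mathrm i\kappa X_g$ solves \eqref{eq:rec}. Since $\big(O_B^{(1)}\big)^2=-\kappa^2(E_{22}+E_{33})$, the right hand side of \eqref{eq:rec} is $\diag(c,c^{-1},c^{-1})O_A^{(g)}$. So we have to prove that $\xi_{hg}=c\,\xi_g$.

Conjugating $X_{g_1}=\diag(\xi_{g_1},\xi_{g_1}^{-1},1)X$ by $L_{g_2}$ gives the cocycle rule
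\begin{equation}
\xi_{g_1g_2}=\delta_{g_2}(\xi_{g_1})\,\xi_{g_2}.
\label{eq:cocycle}
\end{equation}
The definition of $L_b$ gives $\xi_b=\ex{f-\delta_Bf}$, where $f=Z_1-Z_2$. By \eqref{eq:Z},
\[
f-\delta_Bf=\frac{p}{1-p^2}\left(\frac s{p+s}-\frac s{1+s}\right)=\frac{ps}{(1+p)(1+s)(p+s)}.
\]
By \eqref{eq:cocycle} we have $\xi_{b^{-1}}=(\delta_B^{-1}\xi_b)^{-1}$, and $\delta_B^{-1}$ turns the last fraction into $ps/\big((1+p)(1+s)(1+ps)\big)$. The two values combine into
\begin{equation}
\xi_{b^{\pm1}}=\ex{\frac{\pm1}{(1+s^{-1})(1+p^{\pm1})(1+sp^{\mp1})}}.
\label{eq:xib}
\end{equation}
If the monomial $p^ms^{-n}$ is recorded as the row $(m,n)$, then $\delta_A$ and $\delta_B$ act as right multiplication by $\varphi(a)$ and $\varphi(b)$. Hence $\delta_gp=p_g$ and $\delta_gs=s_g$. For $h=b^{\pm1}a^k$ it follows that $\delta_{a^kg}$ sends
\[
s=s_{a^{-k}}\mapsto s_g,\qquad p=p_{b^{\pm1}}\mapsto p_{hg},\qquad sp^{\mp1}=s_{b^{\pm1}}\mapsto s_{hg},
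\]
and therefore sends \eqref{eq:xib} to $c$. Now \eqref{eq:cocycle} and \eqref{eq:left} give $\xi_{hg}=c\,\xi_{a^kg}=c\,\xi_g$.
\end{proof}

\subsection{The homomorphism and its equivariance}

\begin{theorem}\label{th:main}
The assignment $\Oa^{(g)}\mapsto O_A^{(g)}$, $\Ob^{(g)}\mapsto O_B^{(g)}$ defines a homomorphism of $\mathbf k$-algebras $\Psi:\mathcal A\to\Mat$. It is $PSL(2,\mathbb Z)$-equivariant: for all $w\in\mathcal A$,
\[
\Psi(\mathbf aw)=\widehat D_A^{-1}\Psi(w)\widehat D_A,\quad
\Psi(\mathbf bw)=\widehat D_B^{-1}\Psi(w)\widehat D_B,\quad
\Psi(\mathbf sw)=\widehat S^{-1}\Psi(w)\widehat S.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:closed}, the assignment is $A_g\mapsto X_g$, $B_g\mapsto Y_g$. Relations \eqref{eq:r0} hold by \eqref{eq:left}. The rest of \eqref{eq:basic} holds for any matrices of the shape \eqref{eq:shape}: their squares are $E_{11}+E_{22}$ and $E_{22}+E_{33}$, which gives \eqref{eq:r1}, \eqref{eq:r4} and \eqref{eq:r6}, while $Y_gX_h\in\mathbf RE_{31}$ and $X_gY_h\in\mathbf RE_{13}$ give \eqref{eq:r2}. We obtain a homomorphism $\Psi:\mathcal A'\to\Mat$.

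For all $w\in\mathcal A'$ we have
\begin{equation}
\Psi(\rho_hw)=L_h\Psi(w)L_h^{-1},\qquad
\Psi(\mathbf sw)=\widehat S^{\pm1}\Psi(w)\widehat S^{\mp1},
\label{eq:equiv}
\end{equation}
because on generators these are the rule $L_{gh}=L_hL_g$ and \eqref{eq:swap}. Moreover, $\Psi(T)=X+\omega E_{33}=D_A$ is constant. So \eqref{eq:a} gives
\[
\Psi(\mathbf aw)=D_A^{-1}\delta_A^{-1}\Psi(w)\delta_AD_A=\widehat D_A^{-1}\Psi(w)\widehat D_A .
\]
The braid relation of Theorem \ref{th:SL2} says that $\widehat S\widehat D_A\widehat S^{-1}=\frac\omega2\widehat D_B$. Hence $\mathbf b=\mathbf{sas}$ satisfies $\Psi(\mathbf bw)=\widehat D_B^{-1}\Psi(w)\widehat D_B$.

It remains to show that $\Psi(\mathcal J)=0$. The formulas for $\mathbf a$ and $\mathbf b$ imply
\[
\Psi(\mathbf t^{-\eps}w)=\widehat S^{\eps}\Psi(w)\widehat S^{-\eps}=\Psi(\mathbf sw),\qquad\eps=\pm1 .
\]
By Lemma \ref{lem:defect}, every $R_\eps^{(g)}$ lies in $\ker\Psi$. By \eqref{eq:equiv}, this kernel is stable under $\mathbf s$ and all $\rho_h$, so it contains all generators of $\mathcal J$.
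\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the modular action on $\mathcal A$ and its equivariant matrix representation from the factorization \eqref{eq:a} and the identity \eqref{eq:three}. We close with two comments on scope.

\medskip
\paragraph{\textbf{Role of the infinite products.}} Apart from the value of the scalar $\widehat S^4$, the proof uses only the properties of $\ex{\,\cdot\,}$ stated in Lemma \ref{lem:pexp}. Any other homomorphism $(\mathbf L,+)\to\mathbf R^\times$ commuting with shifts therefore also gives an equivariant representation of $\mathcal A$. The trivial homomorphism gives one by constant matrices.

\medskip
\paragraph{\textbf{Relation to higher levels.}} The monomial form \eqref{eq:monomial} uses the match between three basis vectors and three nontrivial classes of monomials modulo squares, which is particular to $K=2$. We make no claim about the case $K>2$ raised in \cite{MMS}, nor about the conjecture of \cite{AS} relating these matrices to the affine Laumon space.

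\end{document}
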